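# A one-page proof of the Davis–Mikosch central limit theorem for the extremogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the main theorem of Davis and Mikosch (2009), the central limit theorem for the number of extreme observations in a strongly mixing, regularly varying time series. One telescoping identity, used twice, shows that the characteristic function of this number is nearly a geometric sequence in the number of observations. The proof needs no blocks, independent copies, Lindeberg condition or fourth moments. It also shows that the rate conditions which the original theorem adds to its basic condition (M) are unnecessary.

## 1. The theorem

Let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary, regularly varying sequence in $\mathbb R^d$. Thus, with $P(|X_0|>a_j)\sim 1/j$, there are Radon measures $\nu_h$ on $\overline{\mathbb R}^{dh}\setminus\{0\}$ such that
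$$
jP\big(a_j^{-1}(X_1,\dots,X_h)\in\cdot\,\big)\to\nu_h\quad\text{vaguely as } j\to\infty .
$$
Write $\mu=\nu_1$. Let $C$ be a Borel set bounded away from zero. Assume that $C$ is a $\mu$-continuity set and that $D_h=C\times\overline{\mathbb R}^{d(h-1)}\times C$ is a $\nu_{h+1}$-continuity set for each $h\ge1$. Put $\tau_h=\nu_{h+1}(D_h)$.

The strong mixing coefficients are
$$
\alpha_h=\sup\big\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(X_s,\,s\le0),\ B\in\sigma(X_s,\,s\ge h)\big\}.
$$

**Condition (M)** of [4]. The integers $m=m_n\to\infty$ and $r=r_n\to\infty$ satisfy $m/n\to0$, $r/m\to0$, and, for every $\epsilon>0$,
$$
\lim_{n\to\infty}m\sum_{h\ge r}\alpha_h=0,\qquad
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ m\sum_{h=\ell}^{r}P(|X_0|>\epsilon a_m,\ |X_h|>\epsilon a_m)=0 .
$$

Suppressing the dependence on $n$, write
$$
I_t=\mathbf 1\{X_t/a_m\in C\},\qquad p=EI_0,\qquad p_h=E[I_0I_h].
$$
Regular variation enters only through the limits
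$$
mp\to\mu(C),\qquad mp_h\to\tau_h\quad(h\ge1). \tag{1}
$$

**Theorem 1.** *Under (M), the sum $\tau=\sum_{h\ge1}\tau_h$ is finite, and*
$$
S_n(C):=\sqrt{\frac mn}\sum_{t=1}^n(I_t-p)\ \xrightarrow{d}\ N\big(0,\ \mu(C)+2\tau\big).
$$

The variance may be zero.

*Notation in [4].* There $\tau_h$ is written $\mu_{h+1}(C\times\overline{\mathbb R}_0^{d(h-1)}\times C)$, and the proofs identify it with $\lim mp_h$. This is the normalization used here. Deleting the origin from the middle factor changes nothing: the deleted part lies in the boundary of the resulting set, which is assumed to be null.

## 2. Previous results and what is new

Davis and Mikosch [4, Theorem 3.2] proved this limit under (M) together with two further hypotheses:

* **(R1)** $(n/m)\,\alpha_r\to0$.
* **(R2)** Either $m=o(n^{1/3})$, or both $mr^3/n\to0$ and $(m^4/n)\sum_{j=r}^m\alpha_j\to0$.

Their proof cuts the sample into big and small blocks and discards the small ones. It replaces the big ones by independent copies, using (R1), and computes their variance. It then verifies Lindeberg's condition using (R2), whose second alternative requires a fourth-moment expansion. Mikosch and Zhao [9] use the theorem with the same hypotheses.

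The other approaches I know are the following.

* **Stein's method.** Cho, Davis and Ghosh [3] treat random fields by Bolthausen's method [1], which requires a variance calculation and estimates of covariances with four indices. Buhl and Klüppelberg [2] combine that method with blocks. For a one-dimensional index set, these papers assume $m^4/n\to0$ and $m^2r^2/n\to0$ respectively, as well as further mixing rates.
* **Blocks under other hypotheses.** Rootzén, Leadbetter and de Haan [12] treat strongly mixing tail array sums under conditions on the block sums. Drees and Rootzén [5], and Kulik, Soulier and Wintenberger [8], work under $\beta$-mixing. Gómez [6] applies a dependent Lindeberg method to blocks.
* **General theorems for triangular arrays.** Rio [11] and Neumann [10] prove such theorems by variants of Lindeberg's method, under their own quantile or covariance hypotheses.

**What is new.** Section 3 proves the full theorem of [4] by a first-order linear recursion. The only limit theorem it invokes is Lévy's continuity theorem, and the one mixing inequality it needs is proved on the spot. It requires no separate calculation of the variance. It also removes both (R1) and (R2). I know of no earlier proof under (M) alone.

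The devices have antecedents. Adding one observation at a time and telescoping its covariance with the past is the basic step in Rio's version of Lindeberg's method [11]. Recursions for characteristic functions in terms of the variables $e^{iuX_t}-1$ are the basis of Heinrich's method for finitely dependent sums [7]. The simplification here is that for indicators the telescoping has no Taylor remainder, and the same identity applied to a product of two indicators controls the error.

## 3. Proof of Theorem 1

Put $b_h=p_h+p^2$ for $1\le h\le r$, and $b_h=2\alpha_h$ for $h>r$. Since $C$ is bounded away from zero and $mrp^2=O(r/m)\to0$, condition (M) gives
$$
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ m\sum_{h>\ell}b_h=0. \tag{2}
$$
By (1), $mb_h\to\tau_h$ for each fixed $h$. Hence $b:=\sum_{h\ge1}b_h=O(1/m)$, and $\tau<\infty$ by Fatou's lemma.

Fix $\theta\in\mathbb R$ and set
$$
u=\theta\sqrt{m/n},\qquad w=e^{iu}-1,\qquad Z_t=e^{iu(I_1+\dots+I_t)},\qquad g_t=EZ_t,
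$$
with $Z_0=1$. Then $|w|\le|u|\to0$. Because $I_t\in\{0,1\}$,
$$
Z_t-Z_{t-1}=wI_tZ_{t-1}. \tag{3}
$$
We write $\operatorname{cov}(U,V)=E[UV]-EU\,EV$, without complex conjugation.

**Step 1: the identity.** Let $t\ge1$, and let $J\le I_t$ be the indicator of an event in $\sigma(X_s,\,s\ge t)$. Then
$$
\operatorname{cov}(J,Z_{t-1})=w\sum_{h=1}^{t-1}\operatorname{cov}(J,I_{t-h}Z_{t-h-1}),
\qquad
|\operatorname{cov}(J,I_{t-h}Z_{t-h-1})|\le b_h. \tag{4}
$$
The identity follows by summing (3). For $h\le r$, the bound is the triangle inequality. For $h>r$, let $W=E[J-EJ\mid X_s,\,s\le t-h]$. The covariance then has modulus at most $E|W|=2EW^+=2\operatorname{cov}(J,\mathbf 1\{W>0\})\le2\alpha_h$.

**Step 2: the recursion.** Let $c_{t,h}=\operatorname{cov}(I_t,I_{t-h}Z_{t-h-1})$ for $h<t$, and $c_{t,h}=0$ for $h\ge t$. Take expectations in (3) and apply (4) with $J=I_t$:
$$
g_t=(1+pw)\,g_{t-1}+w^2\sum_{h\ge1}c_{t,h}. \tag{5}
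$$
For $s=t-h\ge1$, the definition of covariance gives
$$
c_{t,h}-p_hg_{t-1}=\operatorname{cov}(I_sI_t,Z_{s-1})+p_h(g_{s-1}-g_{t-1})-p\,E[I_sZ_{s-1}]. \tag{6}
$$
By (4) at time $s$ with $J=I_sI_t$, the first term on the right has modulus at most $|w|b$. The second has modulus at most $h|w|p^2$, by (3) and $p_h\le p$. The third has modulus at most $p^2$. For fixed $h$, all three are $o(1/m)$, uniformly in $t>h$. By (1), therefore,
$$
\delta_h:=\frac1n\sum_{t=1}^n|mc_{t,h}-\tau_hg_{t-1}|\to0,
$$
where the terms with $t\le h$ contribute at most $h\tau_h/n$. Since $\delta_h\le mb_h+\tau_h$, (2) gives $\sum_h\delta_h\to0$. With
$$
\lambda=1+pw+\tau w^2/m,
$$
equation (5) and $|w|^2\le\theta^2m/n$ now yield
$$
\sum_{t=1}^n|g_t-\lambda g_{t-1}|\le\theta^2\sum_{h\ge1}\delta_h\to0. \tag{7}
$$

**Step 3: solving the recursion.** We have $|1+pw|=|1-p+pe^{iu}|\le1$, so $|\lambda|\le1+\theta^2\tau/n$. By (7),
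$$
|g_n-\lambda^n|=\Big|\sum_{t=1}^n\lambda^{n-t}(g_t-\lambda g_{t-1})\Big|
\le e^{\theta^2\tau}\sum_{t=1}^n|g_t-\lambda g_{t-1}|\to0 .
$$
Also $\lambda-1=O(|u|/m)$, so $n|\lambda-1|^2=O(1/m)$. Using $w=iu-u^2/2+O(|u|^3)$ and $nu^2=\theta^2m$, we get
$$
n\log\lambda=n(\lambda-1)+o(1)=inpu-\tfrac12\theta^2(mp+2\tau)+o(1).
$$
Hence $Ee^{i\theta S_n(C)}=e^{-inpu}g_n\to e^{-\theta^2(\mu(C)+2\tau)/2}$. Lévy's continuity theorem completes the proof. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. What removing (R1) and (R2) gains

Suppose that $\alpha_h\asymp h^{-\kappa}$ with $\kappa>2$. Since $r=o(m)$, (R1) forces $n/m^{\kappa+1}\to0$. Eliminating $r$ from the second alternative in (R2) gives $m^{\kappa+11}/n^{\kappa+2}\to0$. So the original theorem applies only if
$$
n^{1/(\kappa+1)}\ll m\ll n^{\max\{1/3,\ (\kappa+2)/(\kappa+11)\}}.
$$
For $\kappa=3$ this range is $n^{1/4}\ll m\ll n^{5/14}$. In Theorem 1, the only relation required between $m\to\infty$ and the sample size is $m=o(n)$.

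### 4.2. Several sets

The empirical extremogram is a ratio of two counts, so it calls for a joint limit theorem. The same proof supplies one.

Let $C_1,\dots,C_q$ be $\mu$-continuity sets bounded away from zero, and put
$$
\gamma_{jk}(h)=\lim_{n\to\infty} mP(X_0/a_m\in C_j,\ X_h/a_m\in C_k),\qquad h\ge0 .
$$
These limits exist. For $h=0$, the set $C_j\cap C_k$ is a $\mu$-continuity set. For $h\ge1$, the boundary of $C_j\times\overline{\mathbb R}^{d(h-1)}\times C_k$ lies in $\{x_0\in\partial C_j\}\cup\{x_h\in\partial C_k\}$. This union is $\nu_{h+1}$-null, because each marginal of $\nu_{h+1}$ equals $\mu$ away from zero.

**Theorem 2.** *Under (M), $(S_n(C_1),\dots,S_n(C_q))\xrightarrow{d}N(0,\Sigma)$, where*
$$
\Sigma_{jk}=\mu(C_j\cap C_k)+\sum_{h\ge1}\big(\gamma_{jk}(h)+\gamma_{kj}(h)\big).
$$

*Proof.* By the Cramér–Wold device, it suffices to treat $Y_t=\sum_jy_j\mathbf 1\{X_t/a_m\in C_j\}$ for real $y_j$ with $\sum_j|y_j|\le1$. Let $I_t,p,b_h,b,\tau_h,\tau$ refer to $C=\bigcup_jC_j$. Then $|Y_t|\le I_t$, and $\gamma_h:=\lim mE[Y_0Y_h]$ satisfies $|\gamma_h|\le\tau_h$ for $h\ge1$.

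Fix $\theta\ne0$, keep $u=\theta\sqrt{m/n}$, and set
$$
V_t=\frac{e^{iuY_t}-1}{iu},\qquad Z_t=e^{iu(Y_1+\dots+Y_t)},\qquad g_t=EZ_t .
$$
Then $|V_t|\le I_t$ and $|V_t-Y_t|\le|u|I_t$, so $mE[V_0V_h]\to\gamma_h$. In place of (3) we have $Z_t-Z_{t-1}=iuV_tZ_{t-1}$.

Let $J$ be complex-valued and $\sigma(X_s,\,s\ge t)$-measurable, with $|J|\le I_t$. Then
$$
\operatorname{cov}(J,Z_{t-1})=iu\sum_{h=1}^{t-1}\operatorname{cov}(J,V_{t-h}Z_{t-h-1}),
\qquad |\operatorname{cov}(J,V_{t-h}Z_{t-h-1})|\le4b_h .
$$
To obtain the bound, split $J$ into the positive and negative parts of its real and imaginary parts. Write each part $K$ as $\int_0^1\mathbf 1\{K>x\}\,dx$, and apply the argument of Step 1 to these indicators.

Put $c_{t,h}=\operatorname{cov}(V_t,V_{t-h}Z_{t-h-1})$ for $h<t$, and $c_{t,h}=0$ otherwise. The identities (5) and (6), with $V$ in place of $I$, give
$$
g_t=(Ee^{iuY_0})\,g_{t-1}-u^2\sum_{h\ge1}c_{t,h},
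$$
$$
|c_{t,h}-E[V_0V_h]\,g_{t-1}|\le4|u|b+h|u|p^2+p^2\qquad(h<t).
$$
Thus $\delta_h=n^{-1}\sum_{t=1}^n|mc_{t,h}-\gamma_hg_{t-1}|$ tends to zero for each $h$, and $\delta_h\le4mb_h+\tau_h$. By (2), relation (7) holds with
$$
\lambda=Ee^{iuY_0}-\frac{\theta^2}{n}\sum_{h\ge1}\gamma_h .
$$
Again $|\lambda|\le1+\theta^2\tau/n$ and $\lambda-1=O(|u|/m)$. As in Step 3, $g_n-\lambda^n\to0$ and
$$
n\log\lambda=inu\,EY_0-\tfrac12\theta^2\Big(\gamma_0+2\sum_{h\ge1}\gamma_h\Big)+o(1).
$$
Since $\gamma_0+2\sum_{h\ge1}\gamma_h=y^\top\Sigma y$, the theorem follows. ∎

To pass to ratios, suppose that $\mu(C_1)>0$. Write $\widehat P(C)=(m/n)\sum_{t=1}^n\mathbf 1\{X_t/a_m\in C\}$ and $R_n=E\widehat P(C_2)/E\widehat P(C_1)$. Whenever $\widehat P(C_1)>0$,
$$
\sqrt{\frac nm}\left(\frac{\widehat P(C_2)}{\widehat P(C_1)}-R_n\right)=\frac{S_n(C_2)-R_nS_n(C_1)}{\widehat P(C_1)} .
$$
Here $R_n\to\mu(C_2)/\mu(C_1)$ and $\widehat P(C_1)\to\mu(C_1)$ in probability. By Theorem 2 and Slutsky's lemma, any finite collection of such ratios is jointly asymptotically normal.

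As in [4, Section 3.3], one can apply this to the stacked sequence $(X_t,\dots,X_{t+H})$. The ratios then become the empirical extremogram at lags $0,\dots,H$, apart from at most $H$ negligible end terms in each numerator. So the empirical extremogram, centred at its pre-asymptotic value, is asymptotically normal whenever the stacked sequence satisfies (M).
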